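\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\pind}{pd}
\DeclareMathOperator{\den}{d}
\DeclareMathOperator{\cel}{c}
\DeclareMathOperator{\we}{w}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Col}{Col}

\title{Pinning down versus density: exact bounds and Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
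A space $X$ is a {\em pd-example} if its pinning down number $\pind(X)$ is
less than its density $\den(X)$. By a theorem of Juh\'asz, Soukup and
Szentmikl\'ossy, Hausdorff, or 0-dimensional, pd-examples exist iff
$2^\lambda>\lambda^{+\omega}$ for some $\lambda$.

We sharpen this theorem by finding all triples $(\pind(X),\den(X),|X|)$ of
Hausdorff and of regular pd-examples. We then show that the condition
$2^\lambda>\lambda^{+\omega}$
\begin{enumerate}[(1)]
\item yields a collectionwise normal pd-example in ZFC;
\item yields a Lindel\"of group pd-example if $\square(\theta)$ holds for all
successor cardinals $\theta$;
\item does not yield a regular Lindel\"of pd-example in ZFC, provided that
infinitely many supercompact cardinals are consistent.
\end{enumerate}
We also prove that the inequality $\we(X)\le 2^{\pind(X)}$ for regular spaces
is independent of ZFC, and answer the other problems posed in the paper of
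Juh\'asz, Soukup and Szentmikl\'ossy.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A set {\em pins down} a family of sets if it meets each of its members.
For a space $X$, the {\em pinning down number} $\pind(X)$ is the least
infinite $\lambda$ such that, whenever $U(x)$ is a neighborhood of $x$ for each
$x\in X$, some set of size $\le\lambda$ pins down $\{U(x):x\in X\}$.
We call $X$ a {\em pd-example} if $\pind(X)<\den(X)$. A non-empty space is
{\em neat} if each of its non-empty open subsets has the size of the whole space.
\end{definition}

Cellularity, density and weight are also taken to be infinite, so
$\cel(X)\le\pind(X)\le\den(X)$. Regular, normal and 0-dimensional spaces are
assumed to be $T_1$. As in \cite{JMSS}, WGCH is the statement that
$2^\lambda<\lambda^{+\omega}$ for every infinite $\lambda$.

The first pd-examples are due to Banakh and Ravsky \cite{BR}. The main facts
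known about their existence are these.
\begin{itemize}
\item \cite[Theorem 1.2]{JSS} WGCH fails iff there is a Hausdorff
pd-example, iff there is a 0-dimensional one.
\item \cite[Theorem 1.2]{JMSS} WGCH fails iff there is a connected and locally
connected regular pd-example, iff some Hausdorff abelian group is a pd-example.
\item \cite[Theorem 2.6]{JSS} No locally compact Hausdorff space is a pd-example.
\end{itemize}
Juh\'asz, Soukup and Szentmikl\'ossy posed three problems, of which we know no
earlier solution.
\begin{itemize}
\item \cite[Problem 2.7]{JSS} Can a regular pd-example be $\sigma$-compact,
Lindel\"of, countably compact, or monotonically normal?
\item \cite[Problem 3.7]{JSS} Does a neat (Hausdorff) pd-example of regular size
yield a 0-dimensional one?
\item \cite[Problem 4.3]{JSS} Is $\we(X)\le 2^{\pind(X)}$ for all regular $X$?
\end{itemize}

Our first result is the exact local form of \cite[Theorem 1.2]{JSS}.

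\begin{theorem}\label{tm:triples}
Let $\lambda<\delta$ and $\kappa$ be infinite cardinals. Put $\mu=\delta$ if
$\cf(\delta)\le\lambda$, and $\mu=\delta^{+\omega}$ otherwise. A space $X$ with
$$\pind(X)=\lambda,\qquad \den(X)=\delta,\qquad |X|=\kappa$$
can be found
\begin{enumerate}[(a)]
\item among Hausdorff spaces iff $\mu\le\kappa\le 2^{2^\lambda}$;
\item among regular spaces, or equivalently among 0-dimensional ones, iff
$\mu\le\kappa\le 2^{2^\lambda}$ and $\mu<2^\lambda$.
\end{enumerate}
\end{theorem}

The construction in \cite[Theorem 3.3]{JSS} gives the existence half of (b)
when $\delta$ is regular or $\delta=\mu$. For neat spaces the possible sizes are
different.

\begin{theorem}\label{tm:neat}
Let $\lambda<\kappa$ be infinite cardinals. A neat space $X$ with $|X|=\kappa$ and
$\pind(X)=\lambda<\den(X)$ exists iff $\cf([\kappa]^\lambda,\subs)>\kappa$.
In that case $X$ can be taken $T_1$. It can be taken Hausdorff iff
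$\kappa<2^{2^\lambda}$. It can be taken regular, or equivalently a
0-dimensional group, iff $\kappa<2^\lambda$.

Moreover, neat Hausdorff pd-examples and neat 0-dimensional pd-examples occur in
exactly the same cardinalities.
\end{theorem}

Thus the Hausdorff case of \cite[Problem 3.7]{JSS} has a positive answer, where
only equiconsistency was known from \cite[Theorem 1.3]{JSS}.

Next we extend \cite[Theorem 1.2]{JSS} to much smaller classes of spaces.

\begin{theorem}\label{tm:main}
Each of the following is equivalent to the failure of WGCH:
\begin{enumerate}[(1)]
\item some dense subgroup of a Cantor cube is a pd-example;
\item there is a collectionwise normal 0-dimensional pd-example.
\end{enumerate}
If $\square(\theta)$ holds for every successor cardinal $\theta$, then so is
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item some Lindel\"of dense subgroup of a Cantor cube is a pd-example.
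\end{enumerate}
If the Singular Cardinal Hypothesis holds as well, then a regular
$\sigma$-compact pd-example exists iff $2^\lambda>\lambda^{+\omega}$ for some
$\lambda\ge\cont$.
\end{theorem}

Both extra hypotheses hold unless some cardinal is weakly compact in $L$, by
\cite[(1.10)]{To} and Jensen's covering lemma. One would like to have (3) with no
extra hypothesis. This is impossible, and in fact the continuum function does not
decide the Lindel\"of case.

\begin{theorem}\label{tm:indep}
Consider the cardinal arithmetic
\begin{equation}\label{eq:arith}
2^\omega=\omega_1,\qquad 2^\nu=\max\{\aleph_{\omega+1},\nu^+\}\ \text{ for all }
\nu\ge\omega_1.
\end{equation}
\begin{enumerate}[(a)]
\item It is consistent with \eqref{eq:arith} that some $\sigma$-compact
0-dimensional group is a pd-example.
\item Relative to infinitely many supercompact cardinals, it is consistent with
\eqref{eq:arith} that $\pind(X)=\den(X)$ for every regular Lindel\"of space $X$.
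\end{enumerate}
\end{theorem}

Theorems \ref{tm:triples} and \ref{tm:neat} are proved in section \ref{sc:arith},
which also contains the normal example. Theorems \ref{tm:main} and \ref{tm:indep}
are proved in section \ref{sc:lind}. There we also show that countably compact
pd-examples consistently exist, and that monotonically normal ones do not exist.
In the last section we obtain, consistently, a 0-dimensional group $X$ with
$\we(X)=2^{2^{\pind(X)}}$.

\section{Preliminary results}

We shall use the following results of \cite{JSS}, numbered as in its arXiv version.
\begin{enumerate}[(F1)]
\item If $Y$ is open in $X$ then $\pind(Y)\le\pind(X)$. Every pd-example has a neat
open subspace that is a pd-example (Proposition 2.1 and Lemma 2.2).
\item If $X$ is Hausdorff then $|X|\le 2^{2^{\pind(X)}}$ (Theorem 4.1).
\item If $X$ is regular then $\den(X)<2^{\pind(X)}$. If $X$ is also a neat
pd-example then $|X|<2^{\pind(X)}$ (Theorems 4.8 and 4.9).
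\end{enumerate}

Following \cite{JSS2}, $(\kappa,\lambda)$ is a {\em pinning down pair} for $X$ if
any $\le\kappa$ non-empty open sets are pinned down by $\le\lambda$ points.
If so, and $|X|\le\kappa$, then $\pind(X)\le\lambda$. Conversely, if $X$ is neat then
$(|X|,\pind(X))$ is a pinning down pair for $X$, since any $|X|$ non-empty open sets
have distinct representatives.

For infinite cardinals $\lambda<\delta\le\kappa$, let $\cov(\kappa,\delta,\lambda)$ be
the least size of a family $\mc A\subs[\kappa]^{<\delta}$ such that every member of
$[\kappa]^{\le\lambda}$ is included in a member of $\mc A$. Note that
$$\cov(\kappa,\delta,\lambda)\le\cov(\kappa,\lambda^+,\lambda)
=\cf([\kappa]^\lambda,\subs)\le\kappa^\lambda.$$
Part (a) below is a form of \cite[Lemma 2.3]{JSS}, and the other parts are standard.

\begin{lemma}\label{lm:cov}
Let $\lambda<\delta\le\kappa$ be infinite cardinals.
\begin{enumerate}[(a)]
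\item If $X$ is neat, $|X|=\kappa$, $\pind(X)\le\lambda$ and $\den(X)=\delta$, then
$\cov(\kappa,\delta,\lambda)>\kappa$.
\item If $\cf(\delta)>\lambda$ and $\kappa<\delta^{+\omega}$, then
$\cov(\kappa,\delta,\lambda)\le\kappa$.
\item If $\cf(\kappa)\le\lambda$, then $\cov(\kappa,\delta,\lambda)>\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $A_\xi\in[X]^{<\delta}$ for $\xi<\kappa$, pin down the non-empty open sets
$X\setm\overline{A_\xi}$ by a set of size $\le\lambda$. No $A_\xi$ includes this set.

(b) Use induction on $\kappa$, noting that all members of $[\kappa]^{\le\lambda}$ are
bounded in $\kappa$. For $\kappa=\delta$ take the proper initial segments. For larger
$\kappa$ take the union of the families obtained for the ordinals in
$[\delta,\kappa)$.

(c) Let $\kappa_i$, $i<\cf(\kappa)$, be infinite cardinals cofinal in $\kappa$. Given
$A_\xi\in[\kappa]^{<\delta}$ for $\xi<\kappa$, choose $x_i\in\kappa$ outside
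$\bigcup\{A_\xi:\xi<\kappa_i,\ |A_\xi|\le\kappa_i\}$. No $A_\xi$ contains all the $x_i$.
\end{proof}

By (a), and (b) with $\delta=\lambda^+$, a neat pd-example $X$ with
$\pind(X)\le\lambda<\den(X)$ has size at least $\lambda^{+\omega}$.

As in \cite{JSS}, pinning sets will often come from dominating functions. Let $\mu$
be singular and let $\langle\theta_i:i<\cf(\mu)\rangle$ be an increasing sequence of
regular cardinals above $\cf(\mu)$ with supremum $\mu$. Then
\begin{enumerate}
\item[(D)] for any $f_\xi\in\prod_i\theta_i$, $\xi<\mu$, there is $g\in\prod_i\theta_i$
such that for each $\xi$ we have $f_\xi(i)<g(i)$ for all large enough $i$.
\end{enumerate}
Indeed, put $g(i)=\sup\{f_\xi(i)+1:\xi<\sup_{j<i}\theta_j\}$.

Most of our examples are obtained from the next two lemmas. For an infinite set $I$
we identify $\mc P(I)$ with the Cantor cube $\{0,1\}^I$, a compact group under
symmetric difference. We write $\langle\mc G\rangle$ for the subgroup generated by
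$\mc G\subs\mc P(I)$.

\begin{definition}
A family $\mc G\subs\mc P(I)$ {\em resolves} $J\subs I$ if for every finite
$F\subs J$ and $i\in F$ there is $x\in\mc G$ with $x\cap F=\{i\}$.
\end{definition}

\begin{lemma}\label{lm:group}
Assume that $\mc G\subs\mc P(I)$, $|\mc G|\le\kappa$, and every $J\in[I]^{\le\kappa}$
is resolved by a subfamily of $\mc G$ of size $\le\lambda$. Then
$X=\langle\mc G\rangle$ is dense in $\mc P(I)$, it is neat, and $(\kappa,\lambda)$ is a
pinning down pair for $X$. Hence $\pind(X)\le\lambda$ and $\we(X)=|I|$.
\end{lemma}

\begin{proof}
If $\mc G'$ resolves $J$, then $\langle\mc G'\rangle$ meets every basic open set
$\{x:x\cap F=E\}$ with $E\subs F\in[J]^{<\omega}$. So $X$ is dense. As $\kappa$ basic
open sets involve at most $\kappa$ coordinates, $(\kappa,\lambda)$ is a pinning down
pair. Each basic open subset of the infinite group $X$ is a coset of a subgroup of
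finite index, so $X$ is neat. Finally, $|X|\le\kappa$, and every dense subspace of
$\mc P(I)$ has weight $|I|$.
\end{proof}

\begin{lemma}\label{lm:cover}
Let $\mc Y,\mc Z\subs\mc P(I)$ have size $\le\kappa$, and assume that
\begin{enumerate}[(i)]
\item every $J\in[I]^{\le\kappa}$ is covered by $\le\lambda$ members of $\mc Y$;
\item the least size of a subfamily of $\mc Y$ covering $I$ is $\delta>\lambda$;
\item some $\mc Z_0\subs\mc Z$ of size $\le\lambda$ resolves $I$.
\end{enumerate}
Then $X(\mc Y,\mc Z)=\langle\{y\cap z:y\in\mc Y,\ z\in\mc Z\}\rangle$ satisfies the
conclusions of lemma \ref{lm:group} and has density $\delta$.
\end{lemma}

\begin{proof}
If $\mc Y'\subs\mc Y$ covers $J$, then $\{y\cap z:y\in\mc Y',\ z\in\mc Z_0\}$ resolves
$J$. So lemma \ref{lm:group} applies, and the case $J=I$ gives a dense set of size
$\le\delta$. On the other hand, a dense set meets $\{x:i\in x\}$ for each $i\in I$,
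that is, it covers $I$. Each element of the group is included in a finite union of
members of $\mc Y$, so the density is at least $\delta$.
\end{proof}

If $|I|\le 2^\lambda$, we may regard $I$ as a subset of $\{0,1\}^\lambda$ and let
$\mc Z$ consist of the traces of the clopen sets. Then (iii) holds and $I\in\mc Z$.
For this choice we write $X(\mc Y)$ instead of $X(\mc Y,\mc Z)$.

The last lemma of this section is a counting argument familiar from the theory of
almost disjoint families, cf.\ \cite{Ba}.

\begin{lemma}\label{lm:tree}
Let $\omega\le\rho<\theta<\rho^{+\omega}$ be cardinals with $\theta\le 2^\rho$, and let
$\gamma$ be the least cardinal with $2^\gamma\ge\theta$. Then there is
$B\subs{}^\gamma2$ such that $|B|=\theta$ and
$|\{b\res\alpha:b\in B,\ \alpha<\gamma\}|\le\rho$.
\end{lemma}

\begin{proof}
Since $\theta$ is regular and $\gamma\le\rho$, the tree $T={}^{<\gamma}2$ has size
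$<\theta$. So $[T]^{\le\rho}$ has a cofinal subfamily $\mc A$ of size $<\theta$: this is
trivial if $|T|\le\rho$, and follows from lemma \ref{lm:cov}(b) otherwise. For each
$b\in{}^\gamma2$, some member of $\mc A$ contains all proper initial segments of $b$.
One member of $\mc A$ does this for $\theta$ many $b$.
\end{proof}

\section{Pd-examples and cardinal arithmetic}\label{sc:arith}

We begin with the spaces that need not be regular. The use of cosets here is taken
from \cite[Section 2]{JSS2}.

\begin{lemma}\label{lm:T2}
If $\lambda<\delta\le\kappa$ and $\cov(\kappa,\delta,\lambda)>\kappa$, then there is a
neat $T_1$ space $X$ with $|X|=\kappa$, $\pind(X)\le\lambda$ and $\den(X)=\delta$.
If $\kappa\le 2^{2^\lambda}$ then $X$ can be taken Hausdorff.
\end{lemma}

\begin{proof}
Let $(X,\sigma)$ be a space partitioned into dense sets $D_\alpha$, $\alpha<\kappa$, each
of size $\le\lambda$. In general $\sigma$ may be indiscrete. If
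$\kappa\le 2^{2^\lambda}$, let the $D_\alpha$ be cosets of a dense subgroup of size
$\le\lambda$ in the Cantor cube of weight $2^\lambda$, so that $\sigma$ is Hausdorff.

Give $X$ the finer $T_1$ topology with base
$\{U\setm A:U\in\sigma,\ |A|<\delta\}$. If $U\ne\emptyset$ then $U\setm A$ meets
$D_\alpha$ for every $\alpha$ outside the set
$A^*=\{\alpha:D_\alpha\cap A\ne\emptyset\}\in[\kappa]^{<\delta}$. So $X$ is neat, and the
union of any $\delta$ of the $D_\alpha$ is dense. Sets of size $<\delta$ are closed, hence
$\den(X)=\delta$. Given non-empty basic sets $U_\xi\setm A_\xi$ for $\xi<\kappa$, take
$B\in[\kappa]^{\le\lambda}$ included in no $A_\xi^*$. Then
$\bigcup_{\alpha\in B}D_\alpha$ pins them down.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:triples}]
Let $X$ be a Hausdorff space with the given invariants. By (F2),
$\kappa\le2^{2^\lambda}$. If $\cf(\delta)\le\lambda$, then $\mu=\delta\le\kappa$, and for
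regular $X$ we have $\mu<2^\lambda$ by (F3). Suppose that $\cf(\delta)>\lambda$. A maximal
disjoint family of neat open sets has dense union and size $\le\lambda$, so it has a
member $Y$ of density $\delta$. By lemma \ref{lm:cov}(a),(b) we get
$\mu=\delta^{+\omega}\le|Y|\le\kappa$. If $X$ is regular then $|Y|<2^\lambda$ by (F3).

For the converse, it suffices to find $Y$ in the given class with $|Y|\le\mu$,
$\pind(Y)\le\lambda$ and $\den(Y)=\delta$. Indeed, the Cantor cube of weight $2^\lambda$
has a subspace $Z$ of size $\kappa$ and density $\le\lambda$, and the topological sum of
$Y$, $Z$ and a discrete space of size $\lambda$ is then as required. In case (a), such a
$Y$ is given by lemmas \ref{lm:cov}(c) and \ref{lm:T2}.

In case (b), fix $\langle\theta_i:i<\cf(\mu)\rangle$ as in (D) and put
$I=\big(\prod_i\theta_i\big)\times\cf(\mu)\times\delta$. Then
$|I|\le\mu^\lambda\le2^\lambda$. Let $\mc Y$ consist of the sets
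\begin{align*}
y_{i,\alpha}&=\{(f,j,\xi)\in I: j\le i,\ f(i)<\alpha\}
 &&(i<\cf(\mu),\ \alpha<\theta_i),\\
w_\eta&=\{(f,j,\xi)\in I:\xi=\eta\}&&(\eta<\delta).
\end{align*}
By (D), any $\mu$ elements of $I$ are covered by $\{y_{i,g(i)}:i<\cf(\mu)\}$ for a
suitable $g$. The sets $w_\eta$ cover $I$. Now let $\mc Y'\subs\mc Y$ have size $<\delta$.
Choose $j$ with $\theta_j>|\mc Y'|$, then $f$ such that $f(i)\ge\alpha$ whenever $i\ge j$ and
$y_{i,\alpha}\in\mc Y'$, and $\xi$ with $w_\xi\notin\mc Y'$. The triple $(f,j,\xi)$ is not
covered by $\mc Y'$. By lemma \ref{lm:cover}, $Y=X(\mc Y)$ works.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:neat}]
The condition $\cf([\kappa]^\lambda,\subs)>\kappa$ is necessary by lemma
\ref{lm:cov}(a). It implies $\kappa^\lambda>\kappa$, so $\kappa$ is neither $2^\lambda$ nor
$2^{2^\lambda}$. The two upper bounds are now necessary by (F2) and (F3).

For sufficiency we only need $\pind(X)\le\lambda<\den(X)$, as multiplying $X$ by a
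discrete group of size $\lambda$ then makes $\pind(X)=\lambda$. The $T_1$ and Hausdorff
cases are lemma \ref{lm:T2} with $\delta=\lambda^+$. If $\kappa<2^\lambda$, put
\begin{equation}\label{eq:Y}
I=[\kappa]^\lambda,\qquad y_\alpha=\{A\in I:\alpha\notin A\},\qquad
\mc Y=\{y_\alpha:\alpha<\kappa\}.
\end{equation}
Then $|I|\le2^\lambda$, and $\{y_\alpha:\alpha\in B\}$ covers $J\subs I$ iff no member of
$J$ includes $B$. So lemma \ref{lm:cover} applies with $\delta=\lambda^+$. The group
$X(\mc Y)$ includes $\mc Y$, hence it has size exactly $\kappa$.

Finally, let $X$ be a neat Hausdorff pd-example with $|X|=\kappa$ and
$\pind(X)=\lambda$. If $\kappa<2^\lambda$, we have just found a neat 0-dimensional
pd-example of size $\kappa$. Otherwise $\nu=2^\lambda$ satisfies $\nu<\kappa<2^\nu$. Since
$$\kappa<\kappa^\lambda\le\cf([\kappa]^{\nu},\subs)\cdot\nu^\lambda
\quad\text{and}\quad \nu^\lambda=\nu,$$
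we have $\cf([\kappa]^{\nu},\subs)>\kappa$. So we may use $\nu$ in place of $\lambda$.
\end{proof}

The Hausdorff assumption in \cite[Problem 3.7]{JSS} is essential. Take any of the usual
models of WGCH with a strong limit $\mu$ of cofinality $\omega$ such that
$2^\mu=\mu^{++}$. There $\cf([\mu^+]^\omega,\subs)=\mu^{++}$, so there is a neat $T_1$
pd-example of size $\mu^+$, but there is no Hausdorff pd-example.

We now turn to normal spaces. The next space is assembled from ordinals along a tree of
finite sequences, in the manner of the Arhangel'ski\u\i--Franklin space \cite{AF}.

\begin{theorem}\label{tm:normal}
If $\mu=\lambda^{+\omega}<2^\lambda$, then there is a collectionwise normal
0-dimensional space $X$ with $|X|=\mu$ and $\pind(X)\le\lambda<\den(X)$.
\end{theorem}

\begin{proof}
Put $\theta_n=\lambda^{+(n+1)}$. Let $C$ be the Cantor cube of weight $\mu$. Fix a dense set
$D\subs C$ with $|D|\le\lambda$, and embeddings $e_n$ of the ordinal spaces $\theta_n+1$
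into $C$. Put $S=D\times\omega$ and $T=S^{<\omega}$. For $t\in T$ let $n(t)$ be the second
coordinate of the last term of $t$, with $n(\emptyset)=0$. Set
$$L_t=\{t\}\times\theta_{n(t)},\qquad X=\bigcup_{t\in T}L_t.$$
A {\em tail} of $L_t$ is a non-empty final segment. For $x=(t,\alpha)$ let $p_x$ be the
filter on $S$ generated by the sets $(V\cap D)\times[m,\omega)$, where $m<\omega$ and $V$
is a neighborhood of $e_{n(t)}(\alpha)$. We declare $U\subs X$ open if
\begin{enumerate}[(i)]
\item $U\cap L_t$ is open in the order topology of $L_t$ for each $t$, and
\item for each $x=(t,\alpha)\in U$, the set of those $s\in S$ for which $U$ includes a
tail of $L_{t^\frown s}$ belongs to $p_x$.
\end{enumerate}
This is a topology, and a set whose trace on each $L_t$ is closed and bounded is closed
in it. Hence $X$ is $T_1$ and $\den(X)>\lambda$. Also $|X|=\mu$.

\begin{claim}
$\pind(X)\le\lambda$.
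\end{claim}

\begin{proof}[Proof of the Claim]
Let $U\ne\emptyset$ be open. By (ii) there is $f_U\in\prod_n\theta_n$ such that for every
large enough $n$ we have $\{t\}\times[f_U(n),\theta_n)\subs U$ for some $t$ with $n(t)=n$.
Given $\mu$ such sets $U$, apply (D) to the functions $f_U$ to obtain $g$. Then
$\{(t,g(n(t))):t\in T\}$ has size $\le\lambda$ and pins them down.
\end{proof}

\begin{claim}
If $\{F_k:k\in K\}$ is a non-empty discrete family of closed sets, then there is a locally
constant $\varphi:X\to K$ that takes the value $k$ on $F_k$ for each $k$.
\end{claim}

\begin{proof}[Proof of the Claim]
By (i), the traces of the $F_k$ on $L_t$ form a discrete closed family in the order
topology. That topology is countably compact, so only finitely many traces are
non-empty. At most one is unbounded, as any two clubs meet. Call $t$ {\em $k$-heavy} if
$F_k\cap L_t$ is unbounded.

By recursion on the length of $t$ we define $\ell(t)\in K$, with $\ell(t)=k$ if $t$ is
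$k$-heavy. Subject to this, $\ell(\emptyset)$ is arbitrary. Suppose that $\ell(t)$ is given
and write $\theta=\theta_{n(t)}$. Regard the traces on $L_t$ as subsets of $\theta+1$, and
add the point $\theta$ to the one with index $\ell(t)$. These sets are closed and disjoint,
and all but finitely many are empty. So there is a locally constant
$\varphi_t:\theta+1\to K$ with $\varphi_t(\theta)=\ell(t)$ and with $\varphi_t(\alpha)=k$
for $(t,\alpha)\in F_k$. As $C$ is compact and 0-dimensional, there is a locally constant
$\psi_t:C\to K$ with $\psi_t\circ e_{n(t)}=\varphi_t$. For $s=(z,n)\in S$ put
$\ell(t^\frown s)=k$ if $t^\frown s$ is $k$-heavy, and $\ell(t^\frown s)=\psi_t(z)$ if there
is no such $k$.

Let $\varphi(t,\alpha)=\varphi_t(\alpha)$. Each $\varphi^{-1}\{k\}$ satisfies (i). To check
(ii), let $x=(t,\alpha)$ and $\varphi(x)=k$. Then $x$ is outside the closed set
$\bigcup_{k'\ne k}F_{k'}$. So for $p_x$-almost all $s=(z,n)$, the sequence $t^\frown s$ is
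not $k'$-heavy for any $k'\ne k$. Also $\psi_t(z)=k$ for $p_x$-almost all $s$. For $s$ with
both properties we have $\ell(t^\frown s)=k$, so $\varphi$ equals $k$ on a tail of
$L_{t^\frown s}$.
\end{proof}

The second claim gives both collectionwise normality and 0-dimensionality.
\end{proof}

Lemmas \ref{lm:cov}(a) and \ref{lm:T2}, with (F2), determine the triples of neat Hausdorff
pd-examples. For neat regular spaces we could not prescribe all three cardinals at once.

\begin{problem}
Let $\lambda<\delta\le\kappa<2^\lambda$ and $\cov(\kappa,\delta,\lambda)>\kappa$. Is there a
neat regular space $X$ with $\pind(X)=\lambda$, $\den(X)=\delta$ and $|X|=\kappa$?
\end{problem}

\section{The pinning down number and covering properties}\label{sc:lind}

A {\em path} in a tree $T$ is a downward closed chain, possibly empty. The set $K(T)$ of all
paths is closed in $\mc P(T)$, hence compact. Let $L(T)$ be the subspace obtained by deleting
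those maximal paths that have a countable cofinal subset.

\begin{lemma}\label{lm:L}
For any trees $T_1,\dots,T_k$, the product $L=\prod_{j}L(T_j)$ is Lindel\"of.
\end{lemma}

\begin{proof}
Let $\mc U$ be a cover of $L$ by open subsets of $K=\prod_jK(T_j)$, and put
$C=K\setm\bigcup\mc U$. Let $M$ be a countable elementary submodel of a large enough
$H_\vartheta$ containing $C$ and the trees. It suffices to show that every $b\in L$ has a
clopen neighborhood in $K$ that belongs to $M$ and misses $C$. Indeed, there are only
countably many such sets, and each is covered by finitely many members of $\mc U$.

Suppose that $b$ has no such neighborhood. By elementarity, every clopen $V\in M$ with
$b\in V$ meets $C\cap M$. By compactness some $c\in\overline{C\cap M}\subs C$ lies in all
these $V$. Thus $c_j\cap M=b_j\cap M$ for all $j$. Since $c\notin L$, some $c_j$ is a maximal
path with a countable cofinal subset.

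We claim that $c_j\cap M$ is cofinal in $c_j$. This is clear if $c_j\in M$. Otherwise let
$t\in c_j$. As $c_j$ is in the closure of $K(T_j)\cap M$, there is a path $a\in M$ with $t\in a$.
Since $a\ne c_j$ and $c_j$ is maximal, there is $t'\in c_j\setm a$. Again there is a path
$a'\in M$ with $t'\in a'$. The least element $u$ of $a'\setm a$ belongs to $M$, and $u\in c_j$
because $u\le t'$. Finally $u>t$, since $u\notin a$ and $t\in a$.

It follows that $c_j\subs b_j$. By maximality $b_j=c_j\notin L(T_j)$, a contradiction.
\end{proof}

For an uncountable regular $\theta$, let $\Lambda_\theta$ be the set of non-zero limit ordinals
below $\theta$. For a club $C$ in an ordinal $\beta$, let $\acc(C)$ be the set of its limit points
below $\beta$. Lambie-Hanson and L\"ucke \cite[Definition 3.2 and Theorem 3.4]{LL} proved that
$\square(\theta)$ implies $\square^{\rm ind}(\theta,\omega)$. In particular, it yields numbers
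$i(\beta)<\omega$ and clubs $C_{\beta,i}\subs\beta$, for $\beta\in\Lambda_\theta$ and
$i(\beta)\le i<\omega$, such that
\begin{enumerate}[(S1)]
\item if $\alpha\in\acc(C_{\beta,i})$, then $i(\alpha)\le i$ and
$C_{\alpha,i}=C_{\beta,i}\cap\alpha$;
\item if $\alpha<\beta$ are in $\Lambda_\theta$, then $\alpha\in\acc(C_{\beta,i})$ for some $i$;
\item there is no club $E\subs\theta$ such that for each $\alpha\in\acc(E)$ we have
$E\cap\alpha=C_{\alpha,i}$ for some $i$.
\end{enumerate}

\begin{lemma}\label{lm:square}
If $\square(\theta)$ holds, then there are trees $T_i$, $i<\omega$, on subsets of
$\Lambda_\theta$ such that
\begin{enumerate}[(a)]
\item every path in $T_i$ is bounded in $\theta$;
\item every bounded subset of $\Lambda_\theta$ is covered by countably many members of
$\bigcup_iL(T_i)$;
\item $|L(T_i)|\le\theta$ and $|K(T_i)|\le\theta^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
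Let $T_i=\{\beta:i(\beta)\le i\}$, and put $\alpha<_i\beta$ iff $\alpha\in\acc(C_{\beta,i})$. By
(S1) this is a tree order. If $b$ were an unbounded path, then $\bigcup_{\beta\in b}C_{\beta,i}$
would contradict (S3). This proves (a). The non-maximal paths of $T_i$ are exactly the sets
$\acc(C_{\beta,i})$, so (b) follows from (S2).

Each path is closed below its supremum, since its proper initial segments have the form
$\acc(C_{\beta,i})$. So two paths of uncountable cofinality with the same supremum share a
cofinal set, and therefore coincide. Hence $|L(T_i)|\le\theta$. Each of the remaining paths is
determined by a countable subset.
\end{proof}

\begin{theorem}\label{tm:lind}
Assume that $\mu=\lambda^{+\omega}<2^\lambda$ and that $\square(\theta)$ holds for infinitely
many cardinals $\theta\in(\lambda,\mu)$. Then some Cantor cube has a Lindel\"of dense subgroup
$X$ with $|X|=\mu$ and $\pind(X)\le\lambda<\den(X)$. If $\lambda^\omega<\mu$, then $X$ can be
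taken $\sigma$-compact.
\end{theorem}

\begin{proof}
List these cardinals increasingly as $\theta_n$, $n<\omega$, and let $T_{n,i}$, $i<\omega$, be the
trees that lemma \ref{lm:square} gives for $\theta_n$. Put $I=\prod_n\Lambda_{\theta_n}$ and
$$\mc Y_{n,i}=\big\{\{f\in I:f(n)\in b\}:b\in L(T_{n,i})\big\},\qquad
\mc Y=\bigcup_{n,i}\mc Y_{n,i}.$$
Each $\mc Y_{n,i}\subs\mc P(I)$ is a continuous image of $L(T_{n,i})$, and $|\mc Y|\le\mu$.
If $J\in[I]^{\le\mu}$, then by (D) there is $g\in\prod_n\theta_n$ with
$J\subs\bigcup_n\{f:f(n)<g(n)\}$. So $J$ is covered by countably many members of $\mc Y$, by
lemma \ref{lm:square}(b). On the other hand, $\lambda$ bounded sets cannot cover any
$\Lambda_{\theta_n}$, so $\lambda$ members of $\mc Y$ cannot cover $I$.

\begin{claim}
There are compact sets $\mc Z_n\subs\mc P(I)$ with $|\mc Z_n|\le\theta_n$ such that $I$ is resolved
by at most $\lambda$ members of $\mc Z=\bigcup_n\mc Z_n$.
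\end{claim}

\begin{proof}[Proof of the Claim]
By lemma \ref{lm:tree} there is $B_n\subs{}^{\gamma_n}2$ of size $\theta_n$ whose members have at
most $\lambda$ proper initial segments in all. For a sequence $t$ let
$[t]_n=\{b\in B_n:t\subs b\}$. Write $a\wedge b$ for the longest common initial segment of $a$ and
$b$, so $a\wedge a=a$. Put
$$\mc C_n=\{c\subs B_n:[a\wedge b]_n\subs c\text{ for all }a,b\in c\}.$$
A failure of this condition is witnessed by three points, so $\mc C_n$ is closed in $\mc P(B_n)$.
Every $[t]_n$ is in $\mc C_n$. If $c\in\mc C_n$ is non-empty and $a,b\in c$ minimize the length of
$a\wedge b$, then $c=[a\wedge b]_n$. Hence $|\mc C_n|\le\theta_n$.

Choose $h_n:I\to B_n$ such that $h_n(f)=h_n(f')$ iff $f\res(n+1)=f'\res(n+1)$. The family
$\mc Z_n=\{h_n^{-1}(c):c\in\mc C_n\}$ is a continuous image of $\mc C_n$. If $F\subs I$ is finite, then
$h_n$ is one-to-one on $F$ for some $n$. For $f\in F$ and a long enough proper initial segment $t$ of
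$h_n(f)$ we then have $h_n^{-1}([t]_n)\cap F=\{f\}$. At most $\lambda$ sets are used in this way.
\end{proof}

By lemma \ref{lm:cover}, $X=X(\mc Y,\mc Z)$ is a neat dense subgroup of $\mc P(I)$ with
$\pind(X)\le\lambda<\den(X)$. Its size is at most $\mu$, hence equal to $\mu$ by lemma \ref{lm:cov}.
Moreover, $X$ is the union of the countably many sets
$$\{(y_1\cap z_1)\bigtriangleup\dots\bigtriangleup(y_k\cap z_k):
y_j\in\mc Y_{n_j,i_j},\ z_j\in\mc Z_{m_j}\text{ for }1\le j\le k\}.$$
Each of them is a continuous image of the product of $\prod_jL(T_{n_j,i_j})$ with a compact space.
So $X$ is Lindel\"of by lemma \ref{lm:L}.

If $\lambda^\omega<\mu$, then $\theta_n^\omega=\theta_n\cdot\lambda^\omega<\mu$. So we may use
$K(T_{n,i})$ in place of $L(T_{n,i})$ throughout, and the displayed sets become compact.
\end{proof}

To prove that examples do not exist, we need a closed version of (F1).

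\begin{lemma}\label{lm:closed}
Every regular pd-example has a closed subspace $F$ that is a neat pd-example. For
$\lambda=\pind(F)$ we then have $\lambda^{+\omega}\le|F|<2^\lambda$.
\end{lemma}

\begin{proof}
Let $Y$ be a neat open pd-example in the given space, and put $\nu=\pind(Y)$. A maximal disjoint
family of non-empty open sets with closures inside $Y$ has size $\le\nu$, and its union is dense in
$Y$. So it has a member $V$ with $\den(V)>\nu$. Put $F=\overline V$. Then $\den(F)=\den(V)$, and every
non-empty open subset of $F$ meets $V$ in a non-empty open subset of $Y$. Hence $F$ is neat,
$|F|=|Y|$, and $(|F|,\nu)$ is a pinning down pair for $F$. The bounds follow from lemma \ref{lm:cov}
and (F3).
\end{proof}

Note also that in a neat pd-example $X$ with $\pind(X)=\lambda$, any $\lambda^+$ non-empty open sets
are pinned down by $\lambda$ points. So some point lies in $\lambda^+$ of them, that is, $\lambda^+$ is
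a caliber of $X$.

\begin{theorem}\label{tm:sigma}
If there is a regular $\sigma$-compact pd-example, then $2^\nu>\nu^{+\omega}$ for some $\nu\ge\cont$.
\end{theorem}

\begin{proof}
By lemma \ref{lm:closed} there is a neat regular pd-example $X=\bigcup_nK_n$ with all $K_n$ compact.
Put $\kappa=|X|$ and $\lambda=\pind(X)$, so $\lambda^{+\omega}\le\kappa<2^\lambda$. It suffices to show
that $\kappa\ge\cont^{+\omega}$, for then $\nu=\max\{\lambda,\cont\}$ works.

Suppose first that $\cont\le\kappa<\cont^{+\omega}$, so $\kappa^\omega=\kappa$. As
$\we(K_n)\le\kappa$, each $K_n$ carries at most $\kappa^\omega$ continuous real functions, and hence so
does $X$. Since $X$ is Tychonov, $\we(X)\le\kappa$. Thus $\lambda$ points pin down a base, which
contradicts $\den(X)>\lambda$.

Suppose next that $\kappa<\cont$. Then every $K_n$ is scattered. For a non-empty compact scattered $K$,
let $r(K)$ be the index of its last non-empty Cantor--Bendixson derivative, and call this finite
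derivative the {\em top} of $K$. As $\den(X)>\lambda$, we can recursively choose non-empty regular closed
sets $F_\alpha$, $\alpha<\lambda^+$, such that $F_\alpha$ misses the top of every non-empty set of the form
$$K_{n,s}=K_n\cap\bigcap_{\beta\in s}F_\beta\qquad(n<\omega,\ s\in[\alpha]^{<\omega}).$$
There are a point $x$ and an unbounded $S\subs\lambda^+$ with $x\in F_\alpha$ for all $\alpha\in S$. Fix
$n$ with $x\in K_n$, and a finite $s\subs S$ that minimizes $r(K_{n,s})$. For $\alpha\in S$ above $s$, the
non-empty set $K_{n,s\cup\{\alpha\}}$ misses the top of $K_{n,s}$. So
$r(K_{n,s\cup\{\alpha\}})<r(K_{n,s})$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:main}]
Under WGCH we have $2^{2^\lambda}<\lambda^{+\omega}$ for all $\lambda$, so there is no Hausdorff
pd-example by theorem \ref{tm:triples}. If $2^\lambda>\lambda^{+\omega}$, then the group $X(\mc Y)$ in
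the proof of theorem \ref{tm:triples}, with $\delta=\lambda^+$, gives (1). Theorem \ref{tm:normal} gives
(2), and theorem \ref{tm:lind} gives (3). The Singular Cardinal Hypothesis implies
$\lambda^\omega\le\lambda^+$ for $\lambda\ge\cont$, so the last statement follows from theorems
\ref{tm:lind} and \ref{tm:sigma}.
\end{proof}

The next proof uses covering trees and generic embeddings in the way that Tall \cite{Ta}, following
Shelah, used them for Lindel\"of spaces with points $G_\delta$.

\begin{proof}[Proof of theorem \ref{tm:indep}]
For a set $E$, let $\mathbb A(E)$ be the poset of countable partial functions from $E\times\omega_1$ to
$\omega$. It is $\sigma$-closed, and it is $\omega_2$-CC under CH. Over a model of GCH, the poset
$\mathbb A=\mathbb A(\aleph_{\omega+1})$ preserves cardinals and forces \eqref{eq:arith}.

(a) Force with $\mathbb A$ over $L$. For $n\ge1$ the principle $\square_{\omega_n}$, which implies
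$\square(\omega_{n+1})$, is preserved because cardinals are. Now apply theorem \ref{tm:lind} with
$\lambda=\omega_1$.

(b) Start from a model $V$ of GCH with supercompact cardinals $\kappa_1<\kappa_2<\cdots$, and put
$\kappa_0=\omega_1$. Let $W$ be the extension by the full support iteration $\mathbb P$ of the collapses
$\Col(\kappa_n,{<}\kappa_{n+1})$, as in \cite{Ma}. In $W$ we have GCH and $\kappa_n=\aleph_{n+1}$, and the
following well-known property holds.
\begin{enumerate}
\item[$(*)$] For every uncountable $\lambda<\aleph_\omega$ and every cardinal $\chi$ there is a
$\lambda^+$-closed poset $\mathbb R$ which adds an elementary embedding $j:W\to N$ such that $N$ is
transitive and closed under countable sequences, $\operatorname{crit}(j)>\lambda$,
$j(\aleph_\omega)>\chi$, and $j''\chi\in N$.
\end{enumerate}
We recall the reason; see \cite{Cu} for absorption and master conditions. Take $n$ with $\kappa_n>\lambda$,
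assume $\chi\ge2^{|\mathbb P|}$, and let $j$ witness in $V$ that $\kappa_{n+1}$ is $\chi$-supercompact. The
part $\mathbb Q$ of $\mathbb P$ after $\Col(\kappa_n,{<}\kappa_{n+1})$ is $\kappa_{n+1}$-directed closed. It
is absorbed into the rest of $\Col(\kappa_n,{<}j(\kappa_{n+1}))$ with a $\kappa_n$-closed quotient. After
forcing with this quotient, the image of the $\mathbb Q$-generic filter has a lower bound in $j(\mathbb Q)$.
Forcing below this bound lifts $j$ to $W$, and the two steps together form $\mathbb R$.

Our model is $W_1=W[G]$, where $G$ is $\mathbb A$-generic. Suppose that it contains a regular Lindel\"of
pd-example $(X,\tau)$. By lemma \ref{lm:closed} we may assume that $X$ is neat and
$\lambda^{+\omega}\le|X|<2^\lambda$, where $\lambda=\pind(X)$. By \eqref{eq:arith} this means that
$\omega_1\le\lambda<\aleph_\omega=|X|$. We take $\aleph_\omega$ as the underlying set of $X$.

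\medskip
\noindent{\bf Claim.} {\em In any $\sigma$-closed forcing extension of $W_1$, every cover of $X$ by members
of $\tau$ has a countable subcover.}

\begin{proof}[Proof of the Claim]
Work in $W_1$, and suppose that $p$ forces $\dot{\mc U}$ to be a counterexample. For any $q\le p$, the sets
$U\in\tau$ that some extension of $q$ forces into $\dot{\mc U}$ cover $X$, so countably many of them do.
Taking lower bounds at limit steps, we can thus choose conditions $p_s\le p$ and sets $U_{s,n}\in\tau$, for
$s\in{}^{<\omega_1}\omega$ and $n<\omega$, such that $p_s$ decreases as $s$ is extended,
$$X=\bigcup_nU_{s,n},\qquad\text{and}\qquad p_{s^\frown n}\Vdash U_{s,n}\in\dot{\mc U}.$$
The relation $\{(s,n,x):x\in U_{s,n}\}$ is a subset of a set in $W$ of size $\aleph_\omega$. By the
$\omega_2$-CC it lies in $W[G\cap\mathbb A(E)]$ for some $E\in W$ with $|E|\le\aleph_\omega$. A coordinate of
$G$ outside $E$ gives a function $h:\omega_1\to\omega$ that is generic over this model. For each $x\in X$, the
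sequences $s^\frown n$ with $x\in U_{s,n}$ form a dense set. Hence the sets $U_{h\res\alpha,h(\alpha)}$,
$\alpha<\omega_1$, cover $X$. As $X$ is Lindel\"of in $W_1$, those with $\alpha<\beta$ already cover $X$ for
some $\beta<\omega_1$. But $p_{h\res\beta}$ forces all of these into $\dot{\mc U}$, a contradiction.
\end{proof}

Apply $(*)$ to $\lambda$ and $\chi=|\tau|$. Let $H$ be $\mathbb R$-generic over $W_1$, and let $j:W\to N$ be the
embedding in $W[H]$. There $j(\mathbb A)=\mathbb A(j(\aleph_{\omega+1}))$, and $j$ identifies this poset with
$\mathbb A\times\mathbb A'$, where $\mathbb A'=\mathbb A(j(\aleph_{\omega+1})\setm j''\aleph_{\omega+1})$. Let
$G'$ be $\mathbb A'$-generic over $W_1[H]$ and put $W_2=W_1[H][G']$. Then $G\times G'$ yields a filter
$G^*\supset j''G$ that is $j(\mathbb A)$-generic over $W[H]$. So in $W_2$ the embedding lifts to
$j:W_1\to N[G^*]$.

The model $W_2$ is a $\sigma$-closed extension of $W_1$. Moreover, the range of any function
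$\lambda\to X$ in $W_2$ is included in a set that lies in $W$ and has size $\le\lambda$ there. This is because
$W_2$ is an $\omega_2$-CC extension of $W[H]$, $\lambda\ge\omega_1$, and $\mathbb R$ is $\lambda^+$-closed in $W$.

Since $j''\chi\in N$, the family $\{j(U):\emptyset\ne U\in\tau\}$ belongs to $N[G^*]$ and has size
$<j(\aleph_\omega)$ there. By elementarity, $(j(\aleph_\omega),\lambda)$ is a pinning down pair for $j(X)$ in
$N[G^*]$. So some points $q_\xi\in j(X)$, $\xi<\lambda$, pin down this family.

For each $\xi$, the family $\{U\in\tau:q_\xi\notin j(U)\}$ does not cover $X$. Otherwise, by the Claim, it would
have a countable subcover. This subcover would lie in $W_1$, so the $j$-images of its members would cover $j(X)$,
although they all omit $q_\xi$. Hence there is $x_\xi\in X$ such that
$$x_\xi\in U\in\tau\quad\text{implies}\quad q_\xi\in j(U).$$
Given a non-empty $U\in\tau$, choose a non-empty $O\in\tau$ with $\overline O\subs U$, and $\xi$ with
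$q_\xi\in j(O)$. Then $q_\xi\notin j(X\setm\overline O)$, so $x_\xi\in\overline O\subs U$. Thus
$\{x_\xi:\xi<\lambda\}$ meets every non-empty member of $\tau$. Covering it by a set of size $\le\lambda$ from $W$,
we get $\den(X)\le\lambda$ in $W_1$, a contradiction.
\end{proof}

Two classes from \cite[Problem 2.7]{JSS} remain.

\begin{theorem}\label{tm:cc}
If $\lambda<\kappa=\kappa^\omega<\cf([\kappa]^\lambda,\subs)$ and $\kappa<2^\lambda$, then there is a countably
compact 0-dimensional group $X$ with $|X|=\kappa$ and $\pind(X)\le\lambda<\den(X)$.
\end{theorem}

\begin{proof}
Take $I$ and $\mc Y$ from \eqref{eq:Y}. Let $P\supset X(\mc Y)$ be the group of those subsets of $I$ that are
covered by countably many members of $\mc Y$. The closure in $\mc P(I)$ of a countable subset of $P$ lies in $P$.
As $\kappa^\omega=\kappa$, adding accumulation points in $\omega_1$ steps yields a countably compact group $X$ of
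size $\kappa$ with $X(\mc Y)\subs X\subs P$. Since $X(\mc Y)$ is dense in $X$, $(\kappa,\lambda)$ is a pinning down
pair for $X$. No $\lambda$ elements of $P$ cover $I$, so $\den(X)>\lambda$.
\end{proof}

The hypothesis holds with $\lambda=\omega_1$ and $\kappa=\aleph_{\omega_1}$ after adding $\kappa^+$ Cohen subsets of
$\omega_1$ to a model of GCH, by lemma \ref{lm:cov}(c).

The last case is really a statement about calibers. Calibers of monotonically normal spaces were studied by
Gartside \cite{Ga}, and we claim no novelty for the following short argument.

\begin{theorem}
If $X$ is monotonically normal then $\pind(X)=\den(X)$.
\end{theorem}

\begin{proof}
Otherwise we may assume by (F1) that $X$ is neat and $\lambda=\pind(X)<\den(X)$. Fix open sets $H(x,U)$ with
$x\in H(x,U)\subs U$, for $U$ open and $x\in U$, such that $H(x,U)\cap H(y,V)\ne\emptyset$ implies $x\in V$ or
$y\in U$. For $\alpha<\lambda^+$ pick $x_\alpha\in O_\alpha=X\setm\overline{\{x_\beta:\beta<\alpha\}}$ and put
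$V_\alpha=H(x_\alpha,O_\alpha)$. There is an unbounded $S\subs\lambda^+$ such that the sets $H(x_\alpha,V_\alpha)$,
$\alpha\in S$, have a common point. For $\alpha<\beta$ in $S$ we have $x_\alpha\notin V_\beta$, so
$x_\beta\in V_\alpha$.

Let $\alpha'$ be the successor of $\alpha$ in $S$. The set $H(x_\alpha,X\setm\{x_{\alpha'}\})$ is disjoint from
$V_{\alpha'}$, which contains $x_\beta$ for all $\beta\in S$ above $\alpha$. So its intersection $G_\alpha$ with
$O_\alpha$ contains no $x_\beta$ with $\beta\in S\setm\{\alpha\}$. Then the sets $H(x_\alpha,G_\alpha)$,
$\alpha\in S$, are pairwise disjoint, contradicting $\cel(X)\le\lambda$.
\end{proof}

Our methods leave the following two cases open.

\begin{problem}
Does $\cont>\aleph_\omega$ alone yield a regular Lindel\"of pd-example? Does \eqref{eq:arith} yield a regular
countably compact one?
\end{problem}

\section{The pinning down number and the weight}

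For regular $X$, (F3) gives $\we(X)\le2^{\den(X)}\le2^{2^{\pind(X)}}$. Under WGCH we even have
$\we(X)\le2^{\pind(X)}$, since then $\pind(X)=\den(X)$. We now show that the first bound can be attained. Hence the
statement in \cite[Problem 4.3]{JSS} is independent of ZFC.

\begin{theorem}\label{tm:weight}
If $2^{\aleph_n}=\aleph_{\omega+n+1}$ for all $n<\omega$, then there is a 0-dimensional group $X$ with
$\pind(X)=\omega$ and $\we(X)=2^{\aleph_\omega}>\cont$. Moreover, it is consistent that this group satisfies
$\we(X)=2^{2^{\pind(X)}}$.
\end{theorem}

\begin{proof}
For $1\le n<\omega$ apply lemma \ref{lm:tree} with $\rho=\cont$ and $\theta=2^{\aleph_n}$, so that $\gamma=\omega_n$.
We get $B_n\subs{}^{\omega_n}2$ of size $2^{\aleph_n}$ and an injection
$$r_n:\{b\res\alpha:b\in B_n,\ \alpha<\omega_n\}\to{}^\omega2.$$
Let $I$ be the set of all subsets of $\omega_\omega$. Choose $h_n:I\to B_n$ such that $h_n(a)=h_n(a')$ iff
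$a\cap\omega_n=a'\cap\omega_n$. Let $\mc G$ consist of the sets
$$x_{n,\alpha,s}=\{a\in I:s\subs r_n(h_n(a)\res\alpha)\}
\qquad(1\le n<\omega,\ \alpha<\omega_n,\ s\in{}^{<\omega}2).$$
Then $|\mc G|\le\aleph_\omega$.

\begin{claim}
Every $J\in[I]^{\le\aleph_\omega}$ is resolved by a countable subfamily of $\mc G$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $F\subs J$ is finite, then $h_n$ is one-to-one on $F$ for all large $n$. So there is
$f_F\in\prod_{n\ge1}\omega_n$ such that, for all large $n$, the sequences $h_n(a)\res f_F(n)$, $a\in F$, are distinct.
By (D), one function $g$ eventually dominates every $f_F$. Thus for each $F$ there is $n$ for which the reals
$r_n(h_n(a)\res g(n))$, $a\in F$, are distinct. Given $a\in F$, a long enough initial segment $s$ of its real satisfies
$x_{n,g(n),s}\cap F=\{a\}$. So the countably many sets $x_{n,g(n),s}$ resolve $J$.
\end{proof}

By lemma \ref{lm:group}, the group $X=\langle\mc G\rangle$ satisfies $\pind(X)=\omega$ and
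$\we(X)=|I|=2^{\aleph_\omega}$.

By Easton's theorem, our hypothesis is consistent with $2^{\aleph_{\omega+1}}=\aleph_{\omega+\omega+1}$. In that case
K\"onig's theorem gives $2^{\aleph_\omega}=\aleph_{\omega+\omega+1}=2^{\cont}$, so $\we(X)=2^{2^{\pind(X)}}$.
\end{proof}

\end{document}
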